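# Quantum correlations in dipolar gases and liquids: Universal corrections to the depletion and the pair correlation function

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the condensate depletion and the pair correlation function of a uniform dipolar Bose fluid one full order beyond Bogoliubov theory, both for the stable gas and for the dilute self-bound liquid. The leading correction to the depleted fraction is $(6\pi/35)\,\epsilon_{dd}^2(7+2\epsilon_{dd})\,na^3\ln(1/na^3)$. It is positive, independent of the short-range potential, and absent for contact interactions. The remaining term of order $na^3$ splits into a universal convergent integral and a two-body constant. Near the droplet threshold, the pair correlation function has a peak on the polarization axis. To leading order the peak lies at the distance $(6\pi n)^{-1/3}$, whatever the interaction strength.

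## I. Introduction

Dysprosium and erbium condensates form self-bound droplets when the dipolar length exceeds the scattering length [1]. The usual description adds the Lee-Huang-Yang (LHY) energy [2,3] to the Gross-Pitaevskii equation, and so treats correlations at the Bogoliubov level. The quantum Monte Carlo (QMC) simulations of Böttcher *et al.* [4] show effects beyond that level. The depletion exceeds the Bogoliubov value, and the pair correlation function has a peak along the dipoles.

Boudjemâa and Guebli [5] reproduced these features numerically with time-dependent Hartree-Fock-Bogoliubov equations. A Gaussian state, however, omits three-quasiparticle processes, which are of the same order as the corrections it keeps. Zhang and Yin [6] resummed selected higher-order terms self-consistently. The closest analytic work is that of Cherny [7], who obtained the long-distance correlations and the $1/r$ term of the two-body wave function. In Ref. [7], and in the recent large-$N$ study [8], the depletion is the leading term found by Lima and Pelster [3]. To our knowledge, no controlled correction to that term has been derived, nor a formula for the position of the peak.

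In this work, we keep all contributions of the first order beyond Bogoliubov theory and match them to the exact two-body problem. The methods are established ones: the low-density expansion [9–11], its analogue for the density matrices of smooth potentials [12], and the factorization of short-distance correlations [13].

We show that the dipolar tail produces a universal logarithm in the depletion. It has a two-body origin, unlike Wu's three-body logarithm in the energy [10]. We also obtain the pair correlation function on the axis in explicit form, including the position and height of its peak.

The results are asymptotic expansions at the standard of Refs. [9–11]. The first correction is computed and bounded explicitly, and higher orders are estimated by power counting. We do not claim a mathematical proof for the exact ground state.

Section II sets up the expansion. Section III gives the depletion and the pair correlation function, and Sec. IV concludes. The integrals are estimated in the Appendix.

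## II. Low-density expansion of the correlations

We consider a uniform Bose fluid of density $n$ at zero temperature and set $\hbar=m=1$. At large distances the pair potential is

$$V(\mathbf r)=-\frac{6D(\hat{\mathbf r})}{r^3}+O(r^{-6}),\qquad D=d\,P_2(\cos\theta),$$

where $d=C_{dd}/12\pi$ is the dipolar length. The short-range part is arbitrary, provided that $V$ is even and has no bound state or threshold resonance. The scattering length $a$ refers to the full potential, and $\epsilon_{dd}=d/a$. The range of the short-range part is taken to be of order $a$.

We write $\int_k=\int d^3k/(2\pi)^3$ and denote angular averages by $\langle\cdot\rangle$. Error terms in the main text hold up to powers of logarithms. For now $0\le\epsilon_{dd}\le1$; the liquid is treated in Sec. III.

### Two-body problem

The even solution of $\nabla^2\psi=V\psi$ that tends to one has the expansion

$$\psi=1+\frac{f_1(\hat{\mathbf r})}{r}+\frac{f_2(\hat{\mathbf r})}{r^2}+O(r^{-3}).\tag{1}$$

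We use $\nabla^2(Y_{lm}/r^j)=[j(j-1)-l(l+1)]\,Y_{lm}/r^{j+2}$. The first order gives $f_1=D-a$, which defines $a$. The second gives

$$f_2=-3[Df_1]_0+\tfrac32[Df_1]_2+\tfrac13[Df_1]_4,$$

where $[\cdot]_l$ is the component of angular momentum $l$. No free constant enters $f_2$, because the homogeneous $1/r^2$ solution has $l=1$ and is excluded for bosons. With $P_2^2=\frac15+\frac27P_2+\frac{18}{35}P_4$ we find

$$f_2=-\tfrac32\,ad\,P_2(\cos\theta)-\tfrac34\,d^2(1-\cos^4\theta),\tag{2}$$

$$\langle f_1f_2\rangle=\tfrac32\langle D^2(a+D)\rangle=\tfrac{3}{70}\,d^2(7a+2d).\tag{3}$$

The Fourier transforms of $1/r$, $P_2/r$ and $P_l/r^2$ are $4\pi/k^2$, $-8\pi P_2/k^2$ and $2\pi^2P_l(0)P_l/k$. For $ka\ll1$, the transform of $w=1-\psi$ is therefore

$$w_{\mathbf k}=\frac{V_{\mathbf k}+T_{\mathbf k}}{k^2}+O(a^3),\qquad V_{\mathbf k}=4\pi[a+2D(\hat{\mathbf k})].\tag{4}$$

Here $V_{\mathbf k}$ is the Yi-You pseudopotential [14], and $T_{\mathbf k}/k^2$ is the transform of $-f_2/r^2$. The same transforms give

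$$\langle V_{\mathbf k}T_{\mathbf k}\rangle=8\pi^3k\,\langle f_1f_2\rangle.\tag{5}$$

The function $T_{\mathbf k}$ is also the subtracted second Born amplitude,

$$T_{\mathbf k}=-\int_q\frac{(V_{\mathbf k-\mathbf q}-V_{\mathbf q})V_{\mathbf q}}{q^2},\tag{6}$$

with a spherical cutoff sent to infinity. Indeed, both sides are even and homogeneous of degree one, and both have the inverse transform $-6Df_1/r^4$ for $r\ne0$. These properties determine the function.

### First correction to Bogoliubov theory

Let $n_c$ be the condensate density, $g=4\pi a$ and $\xi=(gn_c)^{-1/2}$. We measure momenta in units of $1/\xi$ and energies in units of $gn_c$. The small parameter is

$$\lambda=\frac1{n_c\xi^3}=(4\pi)^{3/2}\sqrt{n_ca^3}.$$

With $v=V_{\mathbf k}/g\ge0$ and $e=k^2/2$, the Bogoliubov energy, structure factor, and normal and anomalous distributions are

$$\omega=\sqrt{e(e+2v)},\quad S=\frac e\omega,\quad \tilde n=\frac{(1-S)^2}{4S},\quad \tilde m=-\frac{1-S^2}{4S}.$$

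We will need the integrals

$$\nu\equiv\int_k\tilde n=\frac{\mathcal Q_3}{3\pi^2},\qquad \int_k\Big(\tilde m+\frac v{k^2}\Big)=3\nu,\tag{7}$$

where $\mathcal Q_j=\langle v^{j/2}\rangle$.

The zero-momentum component of the interaction is a constant at fixed particle number, and we remove it. The chemical potential is then $\lambda\mu_1$, with $\mu_1=\frac12\int_k v(S-1)$. We treat it and the quartic part of the Hamiltonian to first order, and the cubic part to second order.

The cubic part creates three quasiparticles with $\mathbf k_1+\mathbf k_2+\mathbf k_3=0$. Inserting the Bogoliubov amplitudes $(S^{-1/2}\pm S^{1/2})/2$ gives the matrix element $-X/(2\sqrt{S_1S_2S_3})$, where

$$X=v_1S_1(1-S_2S_3)+v_2S_2(1-S_3S_1)+v_3S_3(1-S_1S_2).$$

In units of $gn_c/\xi^3$, the grand potential density is $\Omega=\mathrm{const}+\frac12\int_k(\omega-e-v)+\lambda\Omega_2$, with

$$\Omega_2=\frac12\int_p\!\int_q v_{\mathbf p-\mathbf q}(\tilde n_{\mathbf p}\tilde n_{\mathbf q}+\tilde m_{\mathbf p}\tilde m_{\mathbf q})-\mu_1\!\int_k\tilde n-\frac1{24}\int_{k_1}\!\int_{k_2}\frac{X^2}{S_1S_2S_3W}\tag{8}$$

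and $W=\omega_1+\omega_2+\omega_3$. The last term is the one missing from a uniform Gaussian state. To keep $a$ at its physical value, we add the usual counterterm $\lambda\int_qv_{\mathbf q}^2/q^2$ to $v$ in the leading order.

By the Hellmann-Feynman theorem, $\delta\Omega/\delta e_{\mathbf k}$ gives the momentum distribution and $2\,\delta\Omega/\delta v_{\mathbf k}$ gives the pair correlations. Both derivatives are taken at fixed $n_c$ and chemical potential. We write

$$n_{\mathbf k}=\tilde n+\lambda F,\qquad g^{(2)}(\mathbf r)=1+\frac{n_c^2}{n^2}\,\lambda\int_ke^{i\mathbf k\cdot\mathbf r/\xi}\,(S-1+\lambda G).\tag{9}$$

To take the derivatives, set $\mathbf k_1=\mathbf k$ and $\mathbf k_{2,3}=-\mathbf k/2\pm\mathbf q$, and decompose $X=S_1\alpha+\beta$ with

$$\alpha=v_1(1-S_2S_3)-(v_2+v_3)S_2S_3,\qquad \beta=v_2S_2+v_3S_3.$$

We use $\partial_eS=vS/\omega^2$, $\partial_e\omega=(e+v)/\omega$, $\partial_vS=-S^2/\omega$ and $\partial_v\omega=S$. The result is

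$$F=\frac v{\omega^2}R+\frac{e+v}{\omega}\mathcal N,\tag{10}$$

$$G=\int_q(\tilde n_2\tilde n_3+\tilde m_2\tilde m_3)-\frac{2SR}{\omega}+2S\mathcal N-\frac12\int_q\frac{X(1-S_2S_3)}{S_2S_3W}.\tag{11}$$

Here $\mathcal N=\delta\Omega_2/\delta\omega$, and $R=S\Sigma_+-\Sigma_-/S$ is $S\,\delta\Omega_2/\delta S$ plus the counterterm. Explicitly,

$$\mathcal N=\frac18\int_q\frac{X^2}{S_1S_2S_3W^2},\tag{12}$$

$$\Sigma_+=\frac1{16}\int_q\Big[\frac{2v_2^2}{e_2}+\frac{2v_3^2}{e_3}-(v_2-v_3)(S_2-S_3)-\frac{2\alpha^2}{S_2S_3W}\Big],\tag{13}$$

$$\Sigma_-=\frac1{16}\int_q\frac{\beta\,[\omega_1(1-S_2S_3)+(e_2-e_3)(S_2-S_3)]}{S_2S_3W}.\tag{14}$$

The first two terms of Eq. (13) are the counterterm. Equation (14) first arises with the integrand $\beta[W(1-S_2S_3)-2\beta]/(S_2S_3W)$, which we simplified using $2vS=\omega(1-S^2)$. We have symmetrized in $2\leftrightarrow3$. The required shifts of $\mathbf q$ leave no surface term, because $v$ is even.

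The Appendix shows that these integrals converge absolutely. It also shows that $F$ and $G$ are integrable at $k=0$, uniformly up to $\epsilon_{dd}=1$. At large $k$,

$$F=\frac{2vt+10\nu v^2}{k^4}+O(k^{-5}),\tag{15}$$

$$G=\int_q\frac{v_2v_3}{k_2^2k_3^2}-\frac{2t+20\nu v}{k^2}+O(k^{-3}),\tag{16}$$

where $t=T_{\mathbf k}/g\lambda$ is linear in $k$.

These expressions pass three checks.

1. $\Sigma_-$ vanishes at $k=0$, as the Hugenholtz-Pines theorem requires [9].
2. As $k\to0$ with $v>0$, the four terms of Eq. (11) tend to $\int(\tilde n^2+\tilde m^2)$, $\int\tilde m^2$, $\int\tilde m^2$ and $-4\int\tilde m^2$. Their sum is $-\nu$, so the full structure factor vanishes at $k=0$.
3. Since $n_c^2=n^2(1-2\lambda\nu)$, the $k^{-4}$ tail of $n_{\mathbf k}$ and the $k^{-2}$ tail of the structure factor are both multiplied by $1+8\lambda\nu$. This is the correction to Tan's contact obtained by differentiating the LHY energy with respect to $a$.

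### Higher orders

We now restore ordinary units. Because $v$ is bounded and independent of $|\mathbf k|$, each further loop brings a factor $\lambda$, as for contact interactions [11]. Short-range details enter through a two-body vertex with two gradients and through a three-body vertex. Both are of relative order $\lambda^2$. Parity forbids a local vertex linear in momentum.

The term of order $L$ in $n_{\mathbf k}$ thus has the form $\lambda^LF_L(\mathbf k\xi)$. Small momenta cause no enhancement, since the exact distribution diverges only as $1/k$ [15].

At large momenta, $F_L$ is a series in $1/k\xi\propto n^{1/2}$. An atom acquires a large momentum only by colliding with another, so the series starts at order $n^2$, that is, at $(k\xi)^{L-4}$. These leading terms sum to the two-body distribution $n^2w_{\mathbf k}^2$ [13]. Equations (4) and (15) confirm this explicitly for $L=1$. What remains at order $L$ is at most $\lambda^L(k\xi)^{L-5}$. For $L\ge2$, its integral up to $k\sim1/a$ is $O(n\lambda^3)$.

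Similarly, the term of order $L$ in $g^{(2)}$ is $\lambda^{L+1}$ times a function of $\mathbf r/\xi$. This function cannot grow faster than $(\xi/r)^{L+1}$ at small $r$, because $g^{(2)}\to\psi^2$ as $n\to0$. The terms with $L\ge2$ therefore contribute $O(\lambda^3+a^3/r^3)$.

## III. Results

### Condensate depletion

We add the low-momentum and two-body distributions and subtract their common part:

$$n_{\mathbf k}\simeq\tilde n+\lambda F+n_c^2\Big[w_{\mathbf k}^2-\frac{V_{\mathbf k}^2+2V_{\mathbf k}T_{\mathbf k}}{k^4}\Big].\tag{17}$$

By the preceding power counting, the integral of Eq. (17) equals $n-n_c$ up to $O(n\lambda^3)$.

The term $2V_{\mathbf k}T_{\mathbf k}/k^4$ falls as $k^{-3}$. By Eq. (5), its integral is $8\pi\langle f_1f_2\rangle$ per unit of $\ln k$. It is present for $1/\xi\ll k\ll1/a$, and $2\ln(\xi/a)\simeq\ln(1/4\pi na^3)$. Expressing $n_c$ through $n$ in the leading term, we obtain our first result:

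$$\boxed{\;1-\frac{n_c}{n}=\frac{8\mathcal Q_3}{3\sqrt\pi}\sqrt{na^3}+na^3\Big[K\ln\frac1{4\pi na^3}+U+b\Big]+O\big((na^3)^{3/2}\big)\;}\tag{18}$$

with

$$K=\frac{4\pi\langle f_1f_2\rangle}{a^3}=\frac{6\pi}{35}\,\epsilon_{dd}^2\,(7+2\epsilon_{dd}).\tag{19}$$

The constants are

$$U=\lim_{\Lambda\to\infty}\Big[64\pi^3\!\int_{k<\Lambda}\!F-2K\ln\Lambda\Big]-\frac{32}{3\pi}\mathcal Q_3^2,\tag{20}$$

$$b=\lim_{\kappa\to0}\Big[\frac1{a^3}\int_{k>\kappa}\Big(w_{\mathbf k}^2-\frac{V_{\mathbf k}^2}{k^4}\Big)+2K\ln(\kappa a)\Big].\tag{21}$$

Equation (20) is written in the scaled units, and its last term comes from replacing $n_c$ by $n$. The two limits exist by Eqs. (15) and (4).

The first term of Eq. (18) is the Lima-Pelster result. The logarithm reflects the interference of the $1/r$ and $1/r^2$ terms of the pair wave function, and it vanishes with $d$. At $\epsilon_{dd}=1$ we have $K=54\pi/35$. At $na^3=10^{-4}$ the logarithmic term alone is then 17% of the Bogoliubov depletion.

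The constant $U$ depends only on $\epsilon_{dd}$. All dependence on the short-range potential is in $b$. Two potentials $A$ and $B$ with equal $a$ and $d$ therefore satisfy

$$\frac{n_c^{B}-n_c^{A}}{n}=n\int d^3r\,\big[(1-\psi_A)^2-(1-\psi_B)^2\big]+O\big((na^3)^{3/2}\big).\tag{22}$$

The integral converges absolutely. This relation predicts the model dependence of a QMC depletion from two-body data alone.

The derivation of Eq. (18) applies to any $l=2$ function $D$ with $a+2D\ge0$. This includes the non-axial interactions of microwave-dressed molecules. In general, Eq. (3) gives

$$Ka^3=6\pi\langle D^2(a+D)\rangle\ge3\pi a\langle D^2\rangle.$$

For every such interaction with $D\neq0$, Bogoliubov theory underestimates the depletion at sufficiently low density.

### Pair correlation function

The leading term of Eq. (9) equals $(n_c/n)^2[2f_1/r+H(\mathbf r)]$, where

$$H(\mathbf r)=\frac1n\int_ke^{i\mathbf k\cdot\mathbf r}\Big(\frac{k}{\sqrt{k^2+4nV_{\mathbf k}}}-1+\frac{2nV_{\mathbf k}}{k^2}\Big).$$

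Replacing $n_c$ by $n$ in $H$ costs only $O(\lambda^2)$. At the origin,

$$h_0\equiv H(0)=\frac{64\mathcal Q_3}{3\sqrt\pi}\sqrt{na^3}\simeq8\lambda\nu.$$

The explicit terms of Eq. (16) contribute $(f_1^2+2f_2)/r^2+20\lambda\nu f_1/r$ to $g^{(2)}$. The remainder contributes $O(\lambda^2)$, as shown in the Appendix. For $r\gg a$ we thus have

$$g^{(2)}=1+2(1+h_0)\frac{f_1}r+\frac{f_1^2+2f_2}{r^2}+H(\mathbf r)+O\Big(na^3+\frac{a^3}{r^3}\Big).\tag{23}$$

On the polarization axis, $f_1=d-a$ and $f_2=-3ad/2$. With $u=\cos\theta_{\mathbf k}$ and $M_u^2=16\pi n(a-d+3du^2)$,

$$H(z)=\frac1{2\pi^2n}\int_0^1\!du\int_0^\infty\!dk\,\cos(kuz)\Big[\frac{k^3}{\sqrt{k^2+M_u^2}}-k^2+\frac{M_u^2}2\Big].$$

The bracket decays as $k^{-2}$, so the contour can be rotated to $k=iM_us$. Only $0<s<1$ contributes to the real part, and

$$H(z)=\frac1{2\pi^2n}\int_0^1du\,M_u^3\int_0^1\frac{s^3\,ds}{\sqrt{1-s^2}}\,e^{-M_uusz}.\tag{24}$$

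Hence $H(z)$ is positive and strictly decreasing.

### Self-bound liquid

Let $\epsilon_{dd}=1+\delta$ with $\delta=O(\lambda)$, so that $h_0\simeq16\sqrt{3na^3/\pi}$. The energy density of the uniform fluid is $2\pi an^2(-\delta+\frac45h_0)$ to leading order [3,7]. Its compressibility is positive for $\delta<3h_0/2$, and we keep $\delta/h_0$ fixed below this bound. The interior of a large, elongated droplet has zero pressure, which gives $\delta=6h_0/5$ and lies in this range.

We expand about the potential with $a=d$. The difference is a contact interaction of order $\lambda$, which enters exactly like the counterterm. Its first-order effect is finite, because $\partial_v\tilde n$ and $\partial_vS$ are bounded by a constant times $k^{-2}$.

Higher orders in $\delta$ are singular only for $k\xi\lesssim\lambda^{1/2}$ and $|\cos\theta_{\mathbf k}|\lesssim\lambda^{1/2}$. There they are cut off by the positive compressibility. This region has volume $O(\lambda^2/\xi^3)$ and mean occupation of order one. It changes the depleted fraction and $g^{(2)}$ by only $O(\lambda^3)$.

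Equations (18) and (23) therefore remain valid, and are real, when their leading terms are linearized in $\delta$. Using $\mathcal Q_3\simeq\frac{3\sqrt3}4(1+\delta/2)$, we find

$$1-\frac{n_c}n=(2+\delta)\sqrt{\frac{3na^3}\pi}+na^3\Big[\frac{54\pi}{35}\ln\frac1{4\pi na^3}+U(1)+b\Big]+O\big((na^3)^{3/2}\big).\tag{25}$$

On the axis,

$$g^{(2)}(z)=1+\frac{2a\delta}z-\frac{3a^2}{z^2}+H(z)+O\Big(na^3+\frac{a^3}{z^3}\Big),\tag{26}$$

where $H$ is Eq. (24) with $M_u=Mu$ and $M=\sqrt{48\pi na}$.

At threshold, Bogoliubov theory gives only $1+H(z)$, which decreases with $z$. The two-body solution gives only $1-3a^2/z^2$, which increases. The peak results from their competition. Expanding Eq. (24) gives

$$H(z)=h_0-36\pi na^2z\Big[1-\frac{16Mz}{15\pi}+O(M^2z^2)\Big].$$

Set $z_0=(6\pi n)^{-1/3}$ and $z=xz_0$. Then

$$g^{(2)}=1+h_0-\frac{3a^2}{z_0^2}\Big(\frac1{x^2}+2x\Big)+O\big((na^3)^{5/6}\big),$$

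which has a single maximum, at $x=1$. For $a\ll z\ll z_0$, the term $-3a^2/z^2$ makes $g^{(2)}$ smaller than this maximum. For $z\gg z_0$, the decrease of $H$ does the same. The peak is therefore the highest point on the axis outside the core region.

Differentiating Eq. (26) gives, to the next order,

$$1-\frac{\delta z}{3a}=\frac{z^3}{z_0^3}\Big(1-\frac{32Mz}{15\pi}\Big).$$

This yields our second result:

$$\boxed{\;z_{\rm peak}=(6\pi n)^{-1/3}\Big[1+\frac{32Mz_0}{45\pi}-\frac{\delta z_0}{9a}+O\big((na^3)^{1/3}\big)\Big]\;}\tag{27}$$

The height of the peak is

$$g^{(2)}(z_{\rm peak})=1+16\sqrt{\frac{3na^3}\pi}-9\,(6\pi na^3)^{2/3}+O\big((na^3)^{5/6}\big).\tag{28}$$

In the zero-pressure liquid, $\delta=24Ma/5\pi$, and the two corrections in Eq. (27) largely cancel:

$$z_{\rm peak}\simeq0.376\,n^{-1/3}\,\big[1+0.26\,(na^3)^{1/6}\big].$$

The series (28) proceeds in powers of $(na^3)^{1/6}$. At experimental densities, the unexpanded form (26) should be used for the height.

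The enhanced depletion and the axial peak agree qualitatively with Refs. [4,5]. The data at $a=60a_0$ shown there correspond to $\epsilon_{dd}\approx2$, outside the range of our expansion, so we make no quantitative comparison with them.

## IV. Conclusions

We have carried the depletion and the pair correlation function of a dipolar Bose fluid one complete order beyond Bogoliubov theory. The first correction to the depletion is a positive logarithm fixed by $a$ and $d$. The short-range potential first enters at order $na^3$, through a two-body integral. In the dilute liquid, the pair correlation function peaks on the axis at a universal fraction of the interparticle distance.

We have not evaluated the integral $U$ numerically, and we have not treated the critical atom number of a finite droplet. Equations (18), (22) and (27) provide benchmarks without adjustable parameters for QMC simulations at $\epsilon_{dd}\lesssim1$ and for variational theories of droplets.

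## Appendix: Estimates of the integrals

We use the scaled units, and $C$ denotes constants that are uniform in $0\le\epsilon_{dd}\le1$. The definitions give

$$1-S\le\frac C{1+k^2},\qquad \frac{e+v}\omega\le\frac1S\le1+\frac Ck,\qquad \frac v{\omega^2}\le\frac1{k^2},\qquad 2vS\le\omega.$$

It follows that $0\le X,\beta\le W/2$, that $|\alpha|,\beta\le C$, and that $X\le C\sum_i(1-S_i)$. Since $\alpha+\beta$ is $X$ evaluated at $S_1=1$, we also have $|\alpha+\beta|\le C(2-S_2-S_3)$.

**Convergence.** All integrands are even in $\mathbf q$. In Eq. (13), the $q^{-2}$ terms cancel and evenness excludes a $q^{-3}$ term. In Eq. (14), $|e_2-e_3|\le kq$ and $S_2-S_3=O(k/q^3)$ at large $q$. All integrands in Eqs. (11)–(14) are thus $O(q^{-4})$. Their singularities at $k_2=0$ and $k_3=0$ are integrable.

**Small $k$.** Let $k\le1$. For bounded $q$, the factor $1/(S_2S_3)\le C/(k_2k_3)$ is integrable uniformly in $k$.

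- The bounds $\beta\le W/2$ and $\omega_1\le Ck$ give $|\Sigma_-|\le Ck$.
- The bound $X\le W/2$ gives $\mathcal N\le C/S_1\le C/k$. It also shows that the last integral in Eq. (11) is bounded. The first is bounded because $\tilde n,|\tilde m|\le C/k$.
- The bound $W\ge2\sqrt{\omega_2\omega_3}$ gives $1/(S_2S_3W)\le C(k_2k_3)^{-3/2}$ for bounded $q$. Hence $|\Sigma_+|\le C\ln(2/k)$.

Equations (10) and (11) now give $|F|,|G|\le Ck^{-2}\ln(2/k)$, which is integrable. Small momenta therefore add no logarithm to Eq. (18).

**Large $k$.** Here $W\ge(k^2+q^2)/C$. By symmetry we may take $k_2\le k_3$ and double the result. The integrand of Eq. (14) is at most $C(1+1/k_2)/(1+k_2^2)$ for $k_2\lesssim k$, and at most $Ck^2/k_2^4$ beyond. Hence $\Sigma_-=O(k)$. Next,

$$\Sigma_+-\Sigma_-=\frac14\int_q\Big[\frac{v_{\mathbf q}^2}{e_{\mathbf q}}-\frac{v_{\mathbf k-\mathbf q}v_{\mathbf q}}{\omega_{\mathbf q}}\Big]-\frac18\int_q\frac{\alpha^2-\beta^2}{S_2S_3W}.$$

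The last integral is $O(1/k)$ by the bound on $\alpha+\beta$. By Eq. (6), the first term equals

$$\frac t2+\frac14\int_qv_{\mathbf k-\mathbf q}v_{\mathbf q}\Big(\frac1{e_{\mathbf q}}-\frac1{\omega_{\mathbf q}}\Big).$$

We expand $v_{\mathbf k-\mathbf q}$ for $q<k/2$. The linear term vanishes by parity. The quadratic remainder and the region $q>k/2$ each contribute $O(1/k)$. Using Eq. (7) and $S=1+O(k^{-2})$, we get

$$R=\tfrac12t+\tfrac32\nu v+O(1/k).\tag{A1}$$

For $k_2\le k_3$ we have $X=(v_1+v_3)(1-S_2)+O(k^{-2})$. The same expansion, now in $\mathbf k_2$ and with $W\simeq k^2$, gives

$$\mathcal N=\frac{4\nu v^2}{k^4}+O(k^{-5}),\qquad \frac12\int_q\frac{X(1-S_2S_3)}{S_2S_3W}=\frac{8\nu v}{k^2}+O(k^{-3}).\tag{A2}$$

Finally, $\tilde m+v/k^2$ and $\tilde n$ both decay as $k^{-4}$, so Eq. (7) gives

$$\int_q(\tilde n_2\tilde n_3+\tilde m_2\tilde m_3)=\int_q\frac{v_2v_3}{k_2^2k_3^2}-\frac{6\nu v}{k^2}+O(k^{-3}).\tag{A3}$$

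Inserting Eqs. (A1)–(A3) into Eqs. (10) and (11) yields Eqs. (15) and (16).

The remainders can be differentiated. Separate $k_2\lesssim k_3$ from $k_3\lesssim k_2$ with a smooth partition, and integrate over the smaller momentum. Derivatives with respect to $\mathbf k$ then act only on momenta of order $k$ or larger, and each lowers the order by one. The Fourier transform of the remainder in Eq. (16) is therefore $O(\ln(\xi/r))$ for $r\ll\xi$, with gradient $O(1/r)$, and it is bounded for $r\gtrsim\xi$. These are the estimates used in Eqs. (23) and (27).
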